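\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\hom}{\textsf{\upshape hom}}
\newcommand{\emb}{\textsf{\upshape emb}}
\newcommand{\ind}{\textsf{\upshape ind}}
\newcommand{\atp}{\textsf{\upshape atp}}
\newcommand{\FO}{\textsf{\upshape FO}}
\newcommand{\LC}{\textsf{\upshape C}}
\newcommand{\CG}{\mathcal G}
\newcommand{\md}{\mathrm{mod}\,}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Reconstructing First-Order Properties by Counting Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every first-order property of $n$-vertex graphs is determined by the
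numbers of homomorphisms from graphs with $O(n^{1-\varepsilon})$
vertices, where $\varepsilon>0$ depends only on the quantifier rank.
Equivalently, it is determined by the multiset of induced subgraphs of
that order. In particular, all first-order properties of large graphs
are recognisable in the sense of the Kelly--Ulam reconstruction
conjecture. The result extends to modular counting quantifiers and to
all relational structures.
\end{abstract}

\section{Introduction}

Let $\hom(F,G)$ be the number of homomorphisms from a pattern graph $F$
to a graph $G$. By a theorem of Lov\'asz~\cite{lov67}, these numbers
identify $G$ up to isomorphism. Two graphs are
\emph{homomorphism-indistinguishable} over a class of patterns if their
counts agree on that class, and natural classes give natural
equivalence relations. Bounded tree width corresponds to counting logic
with a bounded number of variables~\cite{dvo10,dgr18}, and planarity
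corresponds to quantum isomorphism~\cite{mr20}. Grohe~\cite{gro20}
showed that tree depth at most $k$ corresponds to $\LC_k$, the counting
logic of quantifier rank $k$.

Grohe's theorem trades nested quantifiers for unnested counts, but it
uses infinitely many patterns. He therefore considered the conjecture
that finitely many patterns suffice for $\FO_k$, plain first-order logic
of quantifier rank $k$. He pointed out that this would yield a
parameterised analogue of Toda's theorem, and then refuted the conjecture
for $k=2$ \cite[Section~5.2]{gro20}. Chen, Flum, Liu, and
Xun~\cite{cflx22} showed that finitely many patterns do suffice for
Boolean combinations of universal sentences, and that this is optimal
with respect to quantifier alternation. In general, then, the patterns
have to grow with the order $n$ of the graphs. Patterns of order $n$
are enough for the trivial reason that they determine the graph. Can
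smaller patterns do the job?

This is a question about graph reconstruction. The counts from patterns
of order at most $t$ carry the same information as the
\emph{$t$-deck}, the multiset of isomorphism types of induced subgraphs
of order $t$. The conjecture of Kelly and Ulam~\cite{kel57,ula60} says
that the $(n-1)$-deck determines a graph if $n\ge3$. A strengthening
known as Kelly's conjecture~\cite{man74} says the same of the
$(n-\ell)$-deck for fixed $\ell$ and large $n$. Both are open, and the
first fails for directed graphs~\cite{sto77} and
hypergraphs~\cite{koc87}. Moreover, for each $c<1$ there are arbitrarily
large non-isomorphic graphs with the same
$\lfloor cn\rfloor$-deck~\cite{nyd92}. Much work has gone into showing
that particular invariants can be read off the deck (see~\cite{kw21}).
For instance, Groenland, Johnston, Scott, and Tan~\cite{gjst} recover
the degree sequence if $t\ge\sqrt{2n\ln(2n)}$, and connectedness if
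$t\ge9n/10$.

Our main result treats all first-order properties at once, using
patterns of sublinear order. Let $\CG_t$ be the class of graphs of order
at most $t$, and let $\log$ be the binary logarithm.

\begin{theorem}\label{theo:main}
Let $k\ge1$, let $G,G'$ be graphs of order $n$, and let
\[
  t:=\big(49\,n\lceil\log 2n\rceil\big)^{1-2^{1-k}}.
\]
If $G$ and $G'$ are homomorphism-indistinguishable over $\CG_t$, then
they satisfy the same $\FO_k$-sentences.
\end{theorem}

Some positive power of $n$ is necessary as soon as $k\ge2$
(Example~\ref{exa:lower}). Because the constant in the theorem is
absolute, the quantifier rank may grow with $n$.

\begin{corollary}\label{cor:deck}
Let $n$ be sufficiently large and $50n/\log n\le t\le n$. Then graphs of
order $n$ with the same $t$-deck satisfy the same first-order sentences
of quantifier rank at most $\log\log n-\log\log\log n$.
\end{corollary}

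Hence no first-order sentence separates infinitely many pairs of
counterexamples to the reconstruction conjecture, or to Kelly's
conjecture for a fixed $\ell$. We know of no earlier result that covers
all first-order properties, even for the $(n-1)$-deck. The theorem also
holds for directed graphs and hypergraphs, where infinitely many
counterexamples exist. We prove it in a stronger form
(Theorem~\ref{theo:general}) that counts the solutions of formulas with
free variables and permits threshold and modular counting quantifiers.

The proof does not try to express a formula in terms of small
subgraphs. It follows a single numerical difference between $G$ and $G'$
through the quantifiers. Suppose that some type of $r$-tuples is
realised more often in one graph than in the other. We show that some
type of one rank lower has the same property for tuples of length
$O(\sqrt{nr\log n})$. The main point is that a suitably \emph{minimal}
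type can be detected by the vanishing of one counter with values between
$0$ and $n$, however many formulas the type contains. A polynomial of low
degree in this counter then preserves the difference.

This last step is a familiar one. Bounds on common moments of integer
sequences~\cite{bi94,bek99} are the tool behind the two results
of~\cite{gjst} quoted above and behind the reconstruction of words from
their subwords~\cite{kr97}. A recursion with the same exponents as ours
was used by Bun, Kothari, and Thaler~\cite{bkt21}, building on
Sherstov~\cite{she20}, to bound the approximate degree of bounded-depth
circuits of \emph{linear} size. Their bound deteriorates with the
number of gates, and the circuit of a first-order sentence may have size
an arbitrary power of $n$. The choice of a minimal type makes our bound
independent of this size.

Section~\ref{sec:typings} sets up the counting argument, and
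Section~\ref{sec:quant} applies it to the quantifiers. Extensions and
limitations are collected in Section~\ref{sec:disc}.

\section{Preliminaries}

\subsection{Homomorphisms and Decks}

Graphs are finite, nonempty, simple, and possibly vertex-coloured.
Homomorphisms preserve edges and colours. The \emph{atomic type}
$\atp(\vec v)$ of a tuple of vertices records its length, the colours of
its entries, and which entries are equal or adjacent. Tuples may have
repeated entries. The next lemma is standard \cite{kel57,lov67}.

\begin{lemma}\label{lem:deck}
For graphs $G,G'$ of order $n$ and an integer $t$ with $1\le t\le n$,
the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $G$ and $G'$ are homomorphism-indistinguishable over $\CG_t$.
\item $G$ and $G'$ have the same $t$-deck.
\item Each atomic type of $t$-tuples is realised equally often in $G$
  and in $G'$.
\end{enumerate}
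\end{lemma}

\begin{proof}
Let $\emb(F,G)$ count the injective homomorphisms from $F$ to $G$, and
let $\ind(F,G)$ count the isomorphisms from $F$ to induced subgraphs of
$G$. Each of the three statements is equivalent to
\begin{equation}\label{eq:ind}
  \ind(F,G)=\ind(F,G')\quad\text{for all }F\in\CG_t.
\end{equation}
For (i), note that $\hom(F,\cdot)$ is the sum of $\emb(F/P,\cdot)$ over
the partitions $P$ of $V(F)$ into monochromatic independent sets, and
that $\emb(F,\cdot)$ is the sum of $\ind(F',\cdot)$ over the graphs $F'$
obtained by adding a set of edges to $F$. Both systems of equations are
unitriangular. For (ii), note that if $F$ has order $s\le t$, then the
sum of $\ind(F,C)$ over the members $C$ of the $t$-deck of $G$ is
$\binom{n-s}{t-s}\ind(F,G)$. Conversely, the numbers $\ind(F,G)$ with
$s=t$ determine the deck. For (iii), note that an atomic type with $s$
distinct entries describes a graph $F$ of order $s$ and is realised
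$\ind(F,G)$ times. Every $F\in\CG_t$ arises in this way.
\end{proof}

\subsection{First-Order Logic with Restricted Counting}

Formulas are built from atoms for equality, adjacency, and colours. For
integers $q,m\ge1$, the logic $\LC[q,m]$ has the Boolean connectives and
two kinds of quantifiers:
\begin{itemize}
\item $\exists^{\ge p}y\,\phi$ for $1\le p\le q$, saying that at least
  $p$ vertices $y$ satisfy $\phi$;
\item $\exists^{a\,\md m}y\,\phi$ for $0\le a<m$, saying that the number
  of such vertices is congruent to $a$ modulo $m$.
\end{itemize}
The \emph{quantifier rank} of a formula is the nesting depth of its
quantifiers, and $\LC_k[q,m]$ consists of the formulas of rank at most
$k$. We regard $\FO_k$ as a subset of $\LC_k[1,1]$. The logic $\LC_k$
of~\cite{gro20} has the quantifiers $\exists^{\ge p}$ for all $p$.

\section{Unbalanced Typings}\label{sec:typings}

In the lemmas of this section and the next, $G$ and $G'$ are fixed
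\emph{non-isomorphic} graphs of order $n$ with disjoint vertex sets. Let
$\lambda:=\lceil\log2n\rceil$. For $r\ge1$, let
$\Omega_r:=V(G)^r\cup V(G')^r$. Then
\begin{equation}\label{eq:size}
  |\Omega_r|=2n^r\le2^{r\lambda}.
\end{equation}
Whenever we extend a tuple $\vec v\in\Omega_r$ to a tuple $\vec vw$, the
new vertex $w$ ranges over the graph that contains $\vec v$. For
$f:\Omega_r\to\mathbb C$, let
\[
  \Delta f:=\sum_{\vec v\in V(G)^r}f(\vec v)
           -\sum_{\vec v\in V(G')^r}f(\vec v).
\]
We write $[A]$ for the indicator function of a condition $A$.

Let $\beta$ be any map defined on $\Omega_r$. A value $\rho$ of $\beta$
is \emph{unbalanced} if $\Delta[\beta=\rho]\ne0$. The map is
\emph{unbalanced} if it has such a value, and \emph{balanced} otherwise.
We say that $\beta$ \emph{determines} a map $\beta'$ if
$\beta(\vec v)=\beta(\vec v')$ implies
$\beta'(\vec v)=\beta'(\vec v')$ for all $\vec v,\vec v'\in\Omega_r$. We
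use the following observation throughout: a map that determines an
unbalanced map, or a function $f$ with $\Delta f\ne0$, is itself
unbalanced.

A \emph{typing} is a map $\alpha$ defined on $\bigcup_{r\ge1}\Omega_r$
that has two properties on every $\Omega_r$.
\begin{enumerate}[label=(T\arabic*)]
\item $\alpha(\vec v)$ determines $\atp(\vec v)$.
\item For all $s\ge1$ and $i_1,\ldots,i_s\in\{1,\ldots,r\}$, the value
  $\alpha(v_1,\ldots,v_r)$ determines $\alpha(v_{i_1},\ldots,v_{i_s})$.
\end{enumerate}
The simplest typing is $\atp$. For a typing $\alpha$, let
\[
  b(\alpha):=\min\{r\ge1\mid\alpha\text{ is unbalanced on }\Omega_r\}.
\]
The atomic type of a tuple enumerating $V(G)$ is not realised in $G'$.
By (T1), we therefore have $b(\alpha)\le n$.

We need three ways of refining a typing $\alpha$. For
$\vec v\in\Omega_r$ and $\sigma\in\alpha(\Omega_{r+1})$, let
\[
  h_\sigma(\vec v):=\big|\{w\mid\alpha(\vec vw)=\sigma\}\big|.
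\]
For integers $q,m\ge1$, define
\begin{align*}
  \alpha^{\le q}(\vec v)&:=\Big(\alpha(\vec v),
     \big(\min\{h_\sigma(\vec v),q\}\big)_\sigma\Big),&
  \alpha^\exists&:=\alpha^{\le1},\\
  \alpha^{\md m}(\vec v)&:=\Big(\alpha(\vec v),
     \big(h_\sigma(\vec v)\bmod m\big)_\sigma\Big).
\end{align*}
In $\alpha^{\le q}$ the first component is redundant. Indeed, some
$h_\sigma(\vec v)$ is positive, and by (T2) any such $\sigma$ determines
$\alpha(\vec v)$.

\begin{lemma}\label{lem:typing}
If $\alpha$ is a typing, then so are $\alpha^{\le q}$ and
$\alpha^{\md m}$. If a typing $\beta$ determines $\alpha$ on all
$\Omega_r$, then $\beta^{\md m}$ determines $\alpha^{\md m}$ on all
$\Omega_r$.
\end{lemma}

\begin{proof}
Property (T1) is inherited from $\alpha$. For (T2), let
$\vec u=(v_{i_1},\ldots,v_{i_s})$. As $\alpha(\vec vw)$ determines
$\alpha(\vec uw)$, each $h_\tau(\vec u)$ is the sum of the
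$h_\sigma(\vec v)$ over a set of values $\sigma$ that does not depend on
$\vec v$. The truncation of a sum at $q$ is determined by the truncations
of its summands, and likewise for residues modulo $m$. This proves (T2).
The last assertion follows in the same way, because the numbers
$h_\sigma$ for $\alpha$ are sums of those for $\beta$.
\end{proof}

Next, we need a polynomial with a sharp peak at $0$. Such polynomials
are well known; see \cite{bek99,bcwz99}, and \cite{she20} for
constructions from Chebyshev polynomials. We give a proof to obtain an
explicit constant.

\begin{lemma}\label{lem:peak}
For every integer $s\ge1$ there is a real polynomial $Q$ of degree at
most $6\sqrt{ns}$ such that $Q(0)=1$ and $|Q(a)|\le2^{-s}$ for
$a=1,\ldots,n$.
\end{lemma}

\begin{proof}
If $s\ge n$, take $\prod_{a=1}^n(1-x/a)$. Assume that $s<n$. The Chebyshev
polynomial $T_d$ of degree $d$ satisfies
$T_d(\cos\theta)=\cos d\theta$, and $T_d(1+y)\ge1+d^2y$ for $y\ge0$. For
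$1\le i\le s$, let
\[
  d_i:=\big\lceil\sqrt{n/i}\,\big\rceil,\qquad
  \eta_i:=1-\cos\frac{\pi}{2d_i},\qquad
  P_i(x):=T_{d_i}\Big(1-\frac{\eta_ix}{i}\Big).
\]
Then $P_i(0)=1$ and $P_i(i)=0$. Since
$\eta_i\le\pi^2/(8d_i^2)\le2i/n$, we have $|P_i(x)|\le1$ for
$0\le x\le n$. Let
\[
  R(x):=\frac{T_{d_s}\big(1+(s-x)/n\big)}{T_{d_s}(1+s/n)}.
\]
The denominator is at least $2$. Thus $R(0)=1$, and $|R(x)|\le1/2$ for
$s\le x\le n$. The polynomial $Q:=R^sP_1\cdots P_s$ has the required
values. As $d_i\le2\sqrt{n/i}$, its degree is at most
$2\sqrt{ns}+\sum_{i=1}^s2\sqrt{n/i}\le6\sqrt{ns}$.
\end{proof}

This yields the following version of the moment bound used
in~\cite{gjst}.

\begin{lemma}\label{lem:counter}
Let $\beta$ be a map on $\Omega_r$, and let
$c:\Omega_r\to\{0,\ldots,n\}$. If the map $(\beta,c)$ is unbalanced,
then there are a value $\rho$ of $\beta$ and an integer $i$ with
$0\le i\le6\sqrt{nr\lambda}$ such that
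\[
  \Delta\big([\beta=\rho]\cdot c^i\big)\ne0.
\]
\end{lemma}

\begin{proof}
Choose $\rho$ such that the integers
$\delta_a:=\Delta[\beta=\rho,\,c=a]$ do not all vanish, and let $a_0$ be
least with $\delta_{a_0}\ne0$. Put $s:=r\lambda$. By \eqref{eq:size}, we
have $\sum_{a>a_0}|\delta_a|\le2^s-1$. For the polynomial $Q$ of
Lemma~\ref{lem:peak}, it follows that
\[
  \Big|\Delta\big([\beta=\rho]\cdot Q(c-a_0)\big)\Big|
  =\Big|\delta_{a_0}+\sum_{a>a_0}\delta_aQ(a-a_0)\Big|
  \ge1-(2^s-1)2^{-s}>0.
\]
Now expand $Q(c-a_0)$ in powers of $c$.
\end{proof}

\section{Removing the Quantifiers}\label{sec:quant}

We now bound $b(\alpha)$ in terms of the corresponding number for each
refinement of $\alpha$. The first lemma is the central one, and the only
one needed for plain first-order logic.

\begin{lemma}\label{lem:exists}
Every typing $\alpha$ satisfies
$b(\alpha)\le7\sqrt{n\lambda\,b(\alpha^\exists)}$.
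\end{lemma}

\begin{proof}
Let $r:=b(\alpha^\exists)$. For $\vec v\in\Omega_r$, let
$S(\vec v):=\{\sigma\mid h_\sigma(\vec v)>0\}$. The map $S$ determines
$\alpha^\exists$, so it is unbalanced. Among its unbalanced values,
choose a set $S_0$ that is minimal with respect to inclusion. Define
\[
  c(\vec v):=\big|\{w\mid\alpha(\vec vw)\notin S_0\}\big|.
\]
Then $c(\vec v)=0$ if and only if $S(\vec v)\subseteq S_0$. The
minimality of $S_0$ gives
\[
  \Delta[c=0]=\sum_{S'\subseteq S_0}\Delta[S=S']=\Delta[S=S_0]\ne0.
\]
Hence $c$ is unbalanced. Lemma~\ref{lem:counter}, with a constant map
$\beta$, yields an $i\le6\sqrt{nr\lambda}$ such that $\Delta(c^i)\ne0$.
Define $f$ on $\Omega_{r+i}$ by
\[
  f(\vec vw_1\ldots w_i):=\prod_{j=1}^i[\alpha(\vec vw_j)\notin S_0].
\]
Summing over $w_1,\ldots,w_i$ shows that $\Delta f=\Delta(c^i)\ne0$. By
(T2), the typing $\alpha$ determines $f$. Therefore
$b(\alpha)\le r+6\sqrt{nr\lambda}$. The lemma follows because $r\le n$.
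\end{proof}

Thresholds can be reduced to existential quantifiers by naming the
witnesses. To name only few of them, we use the standard halving
argument for finding a small witness set (see~\cite{klrs96}).

\begin{lemma}\label{lem:threshold}
For every typing $\alpha$ and every $q\ge1$, we have
$b(\alpha^\exists)\le q\lambda\,b(\alpha^{\le q})$.
\end{lemma}

\begin{proof}
Let $r:=b(\alpha^{\le q})$. The map $u=(u_\sigma)_\sigma$ with
$u_\sigma:=\min\{h_\sigma,q\}$ is unbalanced on $\Omega_r$. Let $U$ be the
set of its unbalanced values, so that $1\le|U|\le2^{r\lambda}$.

Starting with $U$, repeat the following step until only one vector
remains. Choose a coordinate in which the remaining vectors do not all
agree, choose an entry that occurs least often there, and keep only the
vectors with that entry. Each step discards at least half of the
vectors. We obtain a vector $u^*\in U$ and a set $I$ of at most
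$r\lambda$ coordinates such that no other member of $U$ agrees with
$u^*$ on $I$. Consequently,
\[
  \Delta\prod_{\sigma\in I}[u_\sigma=u^*_\sigma]=\Delta[u=u^*]\ne0.
\]
We have $[u_\sigma=a]=[h_\sigma=a]$ for $a<q$, and
$[u_\sigma=q]=1-\sum_{a<q}[h_\sigma=a]$. Multiplying out, we find a set
$J\subseteq I$ and integers $0\le a_\sigma<q$ such that
\[
  g:=\prod_{\sigma\in J}[h_\sigma=a_\sigma]
\]
satisfies $\Delta g\ne0$.

Let $a:=\sum_{\sigma\in J}a_\sigma\le(q-1)r\lambda$. Fix a sequence
$\sigma_1,\ldots,\sigma_a$ in which each $\sigma\in J$ occurs $a_\sigma$
times. Let $f$ be the indicator function of the tuples
$\vec vw_1\ldots w_a\in\Omega_{r+a}$ such that
\begin{enumerate}[label=(\roman*)]
\item the $w_j$ are distinct, and $\alpha(\vec vw_j)=\sigma_j$ for all
  $j$;
\item every $w$ with $\alpha(\vec vw)\in J$ is one of the $w_j$.
\end{enumerate}
By (T1) and (T2), the value $\alpha(\vec vw_1\ldots w_a)$ decides (i),
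and the set of all values $\alpha(\vec vw_1\ldots w_aw)$ decides (ii).
Thus $\alpha^\exists$ determines $f$. A tuple $\vec v$ has exactly
$g(\vec v)\prod_{\sigma\in J}a_\sigma!$ extensions that satisfy (i) and
(ii). Hence $\Delta f\ne0$, and
$b(\alpha^\exists)\le r+a\le q\lambda r$.
\end{proof}

For modular counting, divisibility takes the place of approximation.
The norm estimate in the next proof is of a kind also used to bound the
multiplicity of $1$ as a root of an integer polynomial~\cite{boy97}.

\begin{lemma}\label{lem:mod}
For every typing $\alpha$ and every prime power $m=p^e>1$, we have
$b(\alpha)\le m\lambda\,b(\alpha^{\md m})$.
\end{lemma}

\begin{proof}
Let $r:=b(\alpha^{\md m})$ and $d:=b(\alpha)-r$. We may assume that
$d\ge1$. Put $\Sigma:=\alpha(\Omega_{r+1})$. For some value $\rho$ of
$\alpha$ on $\Omega_r$, the function
\[
  y\longmapsto\Delta\big[\alpha=\rho\text{ and }
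    h_\sigma\equiv y_\sigma\ (\md m)\text{ for all }\sigma\big]
\]
on $(\mathbb Z/m\mathbb Z)^\Sigma$ is not identically zero. It therefore
has a nonzero Fourier coefficient. In other words, for a primitive
$m$th root of unity $\zeta$ and some $\theta:\Sigma\to\{0,\ldots,m-1\}$,
the function
\[
  f(\vec v):=[\alpha(\vec v)=\rho]\cdot
     \zeta^{\sum_\sigma\theta(\sigma)h_\sigma(\vec v)}
   =[\alpha(\vec v)=\rho]\cdot\prod_w\zeta^{\theta(\alpha(\vec vw))}
\]
satisfies $z:=\Delta f\ne0$. Expanding the product gives
$f=\sum_{i=0}^nf_i$, where
\[
  f_i(\vec v):=[\alpha(\vec v)=\rho]\cdot\sum_{|W|=i}\ \prod_{w\in W}
     \big(\zeta^{\theta(\alpha(\vec vw))}-1\big)
\]
and $W$ ranges over sets of vertices of the graph containing $\vec v$.

The number $i!\,f_i(\vec v)$ is the sum over all $w_1,\ldots,w_i$ of a
function of $\alpha(\vec vw_1\ldots w_i)$. Here we use (T1) to test
whether the $w_j$ are distinct. For $i<d$, the typing $\alpha$ is
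balanced on $\Omega_{r+i}$, so $\Delta f_i=0$. For $i\ge d$, all values
of $f_i$ are divisible by $(1-\zeta)^d$ in $\mathbb Z[\zeta]$. Hence $z$
is a nonzero multiple of $(1-\zeta)^d$.

The norm of $1-\zeta$ from $\mathbb Q(\zeta)$ to $\mathbb Q$ is $p$.
Thus the norm of $z$ has absolute value at least $p^d\ge2^d$. On the
other hand, this norm is a product of at most $m-1$ conjugates of $z$,
each of absolute value at most $|\Omega_r|\le2^{r\lambda}$. We conclude
that $d\le(m-1)r\lambda$, and so $b(\alpha)=r+d\le m\lambda r$.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $\omega(m)$ be the number of distinct prime divisors of $m$, and let
\begin{equation}\label{eq:N}
  N:=\begin{cases}
    49\,n\lambda&\text{if }q=m=1,\\
    49\,nqm\,\lambda^{\omega(m)+2}&\text{otherwise.}
  \end{cases}
\end{equation}

\begin{lemma}\label{lem:chain}
For all $q,m\ge1$ there are typings $\alpha_0=\atp,\alpha_1,\ldots$ such
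that for every $k\ge0$:
\begin{enumerate}[label=(\roman*)]
\item on each $\Omega_r$, the typing $\alpha_k$ determines the truth
  value of every $\LC_k[q,m]$-formula $\phi(x_1,\ldots,x_r)$;
\item $b(\atp)\le N^{1-2^{-k}}\,b(\alpha_k)^{2^{-k}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements hold for $k=0$. Suppose that $\alpha_k$ has been
constructed. Write $m=m_1\cdots m_s$ with $s=\omega(m)$ coprime prime
powers, and define
\[
  \beta_0:=\alpha_k^{\le q},\qquad
  \beta_i:=\beta_{i-1}^{\md m_i}\quad(1\le i\le s),\qquad
  \alpha_{k+1}:=\beta_s.
\]
By Lemma~\ref{lem:typing}, these are typings, and $\alpha_{k+1}$
determines $\alpha_k^{\le q}$ and every $\alpha_k^{\md m_i}$. By the
Chinese remainder theorem, it determines $\alpha_k^{\md m}$.

A formula of rank at most $k+1$ is a Boolean combination of atoms and of
formulas obtained by quantifying $y$ in some $\psi(\vec x,y)$ of rank at
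most $k$. By the induction hypothesis, the number of vertices $w$ that
satisfy $\psi(\vec v,w)$ is a sum of the numbers $h_\sigma(\vec v)$ for
the typing $\alpha_k$, over a fixed set of values $\sigma$. So
$\alpha_{k+1}(\vec v)$ determines both the truncation of this number at
$q$ and its residue modulo $m$. This proves (i).

Lemmas~\ref{lem:threshold} and~\ref{lem:mod} give
\[
  b(\alpha_k^\exists)\le q\lambda\,b(\beta_0)
  \le qm\lambda^{s+1}b(\alpha_{k+1}).
\]
If $q=m=1$, we simply have $\alpha_k^\exists=\alpha_{k+1}$. In either
case Lemma~\ref{lem:exists} yields
$b(\alpha_k)\le\sqrt{N\,b(\alpha_{k+1})}$. Substituting this into (ii)
for $k$ proves (ii) for $k+1$.
\end{proof}

\begin{theorem}\label{theo:general}
Let $k\ge0$ and $n,q,m,r\ge1$. Let $\lambda:=\lceil\log2n\rceil$, let $N$
be as in \eqref{eq:N}, and let
\[
  t:=N^{1-2^{-k}}\,r^{2^{-k}}.
\]
If graphs $G,G'$ of order $n$ are homomorphism-indistinguishable over
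$\CG_t$, then every $\LC_k[q,m]$-formula $\phi(x_1,\ldots,x_r)$ is
satisfied by equally many $r$-tuples in $G$ and in $G'$.
\end{theorem}

\begin{proof}
Suppose that the numbers differ for some $\phi$. Then the graphs are not
isomorphic, and Lemma~\ref{lem:chain} applies. Part (i) gives
$b(\alpha_k)\le r$, and then part (ii) gives $b(\atp)\le t$. By
Lemma~\ref{lem:deck}, applied to the integer $b(\atp)\le n$, there is an
$F\in\CG_t$ with $\hom(F,G)\ne\hom(F,G')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
An $\FO_k$-sentence is a Boolean combination of sentences
$\exists x\,\phi(x)$ with $\phi\in\FO_{k-1}$. Apply
Theorem~\ref{theo:general} with rank $k-1$ and $q=m=r=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deck}]
If $k\le\log\log n-\log\log\log n$, then
$2^{1-k}\ge2\log\log n/\log n$. For large $n$, this gives
\[
  (49n\lambda)^{1-2^{1-k}}\le49n\lambda\cdot n^{-2\log\log n/\log n}
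  =\frac{49n\lambda}{\log^2n}\le\frac{50n}{\log n}.
\]
Now combine Lemma~\ref{lem:deck} with Theorem~\ref{theo:main}.
\end{proof}

\section{Discussion}\label{sec:disc}

The length of the formula plays no role in Theorem~\ref{theo:general},
and the number $r$ of free variables may be almost linear in $n$. This
allows us to count sets of vertices. Let $\phi(X)$ be an $\FO_k$-formula
with one free set variable. Replacing each atom $X(y)$ by
$\bigvee_{i=1}^ry=x_i$ and requiring the $x_i$ to be distinct does not
change the quantifier rank. Each $r$-element solution of $\phi$ then
corresponds to $r!$ tuples.

\begin{corollary}
For every $\FO_k$-formula $\phi(X)$ and $r\ge1$, the number of
$r$-element sets satisfying $\phi$ in a graph of order $n$ is determined
by the homomorphism counts from patterns of order at most
$49\,n\lceil\log2n\rceil\,(r/n)^{2^{-k}}$.
\end{corollary}

For fixed $k$, this order is $o(n)$ whenever $r=o(n/(\log n)^{2^k})$.
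Examples include dominating sets, maximal independent sets, and
identifying codes.

\subsection{Exact Counting}

We can also allow a bounded number of exact counts of unrestricted size,
provided that they are not nested.

\begin{theorem}\label{theo:exact}
Let $k,n,q,m,r,N$ be as in Theorem~\ref{theo:general}. Let
$\phi(\vec x),\psi_1(\vec x,y),\ldots,\psi_d(\vec x,y)$ be
$\LC_k[q,m]$-formulas, where $\vec x$ has length $r$. Let $c_j(\vec v)$
be the number of vertices $w$ satisfying $\psi_j(\vec v,w)$. Suppose that
graphs $G,G'$ of order $n$ are homomorphism-indistinguishable over
$\CG_t$, where
\[
  t:=N^{1-2^{-k-d}}\,r^{2^{-k-d}}.
\]
Then for all $a_1,\ldots,a_d$, the two graphs have equally many tuples
$\vec v$ that satisfy $\phi$ and have $c_j(\vec v)=a_j$ for all $j$.
\end{theorem}

\begin{proof}
Suppose not. Then the graphs are not isomorphic, so $t<n$ by
Lemma~\ref{lem:deck}. This forces $r<N$. The numbers
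$t_j:=N^{1-2^{-j}}r^{2^{-j}}$ are therefore increasing, and they satisfy
$t_0=r$, $t_{j+1}=\sqrt{Nt_j}$, and $t_{k+d}=t$.

Let $\alpha_k$ be as in Lemma~\ref{lem:chain}. For $0\le j\le d$ and a
tuple $\vec u$ of length at least $r$, with initial $r$-tuple $\vec v$,
let
\[
  \gamma_j(\vec u):=\big(\alpha_k(\vec u),c_1(\vec v),\ldots,
     c_j(\vec v)\big).
\]
By assumption, $\gamma_d$ is unbalanced on $\Omega_r$.

Suppose that $\gamma_j$ is unbalanced on $\Omega_\ell$, where $j\ge1$ and
$r\le\ell\le n$. By Lemma~\ref{lem:counter}, we have
$\Delta([\gamma_{j-1}=\rho]\,c_j^i)\ne0$ for some $\rho$ and some
$i\le6\sqrt{n\ell\lambda}$. This number equals $\Delta f$, where $f$ is
the indicator function of the tuples $\vec uw_1\ldots w_i$ such that
$\gamma_{j-1}(\vec u)=\rho$ and
$\psi_j(\vec v,w_1),\ldots,\psi_j(\vec v,w_i)$ all hold. On
$\Omega_{\ell+i}$, the map $\gamma_{j-1}$ determines $f$. Hence
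$\gamma_{j-1}$ is unbalanced on $\Omega_{\ell+i}$, and
$\ell+i\le\sqrt{N\ell}$.

Since $t_0,\ldots,t_d<n$, we can apply this step $d$ times and obtain
$b(\alpha_k)\le t_d$. Lemma~\ref{lem:chain} now gives
$b(\atp)\le t_{k+d}=t$, contradicting Lemma~\ref{lem:deck}.
\end{proof}

For some graphs this information determines the isomorphism type. Call
two vertices \emph{twins} if exchanging them is an automorphism.

\begin{corollary}\label{cor:rec}
Let $G$ be a graph of order $n$, let
$\psi_1(x,y),\ldots,\psi_d(x,y)\in\FO_k$, and let
$\chi(v):=(c_1(v),\ldots,c_d(v))$ be the vector of the associated
counts. Suppose that any two vertices with the same value of $\chi$ are
twins. Then $G$ is determined up to isomorphism by the homomorphism
counts from patterns of order $O\big((n\log2n)^{1-2^{-k-2d}}\big)$.
\end{corollary}

\begin{proof}
Let $G'$ have the same counts, and hence the same order. Apply
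Theorem~\ref{theo:exact} with $r=2$ and $2d$ counts. It shows that
$(v,w)\mapsto(\atp(v,w),\chi(v),\chi(w))$ is balanced. The pairs with
$v=w$ give a bijection $V(G)\to V(G')$ that preserves $\chi$ and the
colours. In $G$, the atomic type of two distinct vertices is a function
of their $\chi$-values. By balance, the same function describes $G'$.
Thus the bijection is an isomorphism.
\end{proof}

\subsection{The Order of the Patterns}

The classical pigeonhole argument for the Prouhet--Tarry--Escott problem
(see~\cite{bi94}) shows that patterns of order $n^{o(1)}$ do not suffice
in Theorem~\ref{theo:main}. Like the counterexample in~\cite{gro20}, the
following example matches the moments of two lists of integers.

\begin{example}\label{exa:lower}
Let $t\ge2$, and choose $M=O(t^2\log t)$ with
$2^M>(M+1)^{(t+1)(t+2)/2}$. Then there are distinct sets
$A,B\subseteq\{1,\ldots,M\}$ with
$\sum_{a\in A}a^j=\sum_{a\in B}a^j$ for $0\le j\le t$. These equations
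survive the removal of common elements and a common translation. So we
may assume that $1\in A\setminus B$.

Let $G$ be the disjoint union of the cliques $K_a$ for $a\in A$, and
define $G'$ from $B$ in the same way. For connected $F\in\CG_t$, the
number $\hom(F,K_a)$ is a polynomial in $a$ of degree at most $t$, so
$\hom(F,G)=\hom(F,G')$. By multiplicativity, this extends to all
$F\in\CG_t$. Yet only $G$ has an isolated vertex, which is an
$\FO_2$-property. The common order $n$ is at most $M^2$, and thus
$t=\Omega(n^{1/4}/\sqrt{\log n})$.
\end{example}

The rank in Corollary~\ref{cor:deck} cannot be raised beyond
$\log n+O(1)$. A cycle of even length $n$ and the disjoint union of two
cycles of length $n/2$ have the same $t$-deck for $t<n/2$, and a
sentence of that rank expresses connectedness of graphs of order $n$.

\subsection{Relational Structures}

Sections~\ref{sec:typings} and~\ref{sec:quant} access the graphs only
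through atomic types. Lemma~\ref{lem:deck} holds for structures of any
finite relational signature, with all partitions allowed in the
quotients and with tuples added in place of edges. Hence
Theorems~\ref{theo:main}, \ref{theo:general}, and~\ref{theo:exact} hold
for all such structures, with bounds that do not depend on the
signature.

In a linearly ordered structure, each element is identified by its
number of predecessors. The proof of Corollary~\ref{cor:rec}, applied to
tuples as long as the maximum arity, shows that ordered structures of a
fixed signature are determined by their substructures of order
$O(n^{1-\varepsilon})$. This was known, with better bounds, for
words~\cite{kr97}, matrices~\cite{kls09}, and hypermatrices~\cite{zz24}.

At this level of generality, the dependence on the threshold $q$ cannot
be removed.

\begin{example}\label{exa:ladder}
Let $r\ge2$. Take disjoint stars with centres $v_0,\ldots,v_{r-1}$, where
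$v_i$ has $i$ leaves. Expand this graph to a structure $A$ by an $r$-ary
relation $R$ consisting of the even permutations of
$(v_0,\ldots,v_{r-1})$. Define $A'$ with the odd permutations instead.
Both structures have order $n=r(r+1)/2$.

They have the same $(n-1)$-deck. Deleting a centre empties $R$. After
deleting a leaf of $v_i$, we can exchange the stars of $v_i$ and
$v_{i-1}$, which changes the parity. But the formula
\[
  R(x_0,\ldots,x_{r-1})\wedge\bigwedge_{i=1}^{r-1}
     \exists^{\ge i}y\,E(x_i,y)
\]
has one solution in $A$ and none in $A'$. For a first-order formula of
the same rank and with as many free variables,
Theorem~\ref{theo:general} needs only patterns of order
$O(n^{3/4}\sqrt{\log n})$.
\end{example}

\section{Concluding Remarks}

First-order properties cannot be read off finitely many homomorphism
counts, but they can be read off the counts from patterns that are
polynomially smaller than the graph. Our patterns need not have bounded
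tree depth, and their order grows with $n$, so the result does not give
a parameterised version of Toda's theorem.

Two questions remain open. The first concerns the exponent. For fixed
$k\ge2$, it lies between $1/4$ and $1-2^{1-k}$, and we do not know
whether it tends to $1$. The second is whether patterns of sublinear
order determine $\LC_k$-equivalence of graphs, with arbitrarily large
nested thresholds. Example~\ref{exa:ladder} shows that the analogue of
Lemma~\ref{lem:exists} for exact counting fails for relational
structures of unbounded arity. A proof along the present lines would
therefore have to use that graphs have bounded arity.

\end{document}
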